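\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}

\title{Sharp decompositions of diffuse measures\\ without the sector condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klimsiak and Rozkosz proved that a finite measure is smooth for a
quasi-regular Dirichlet form if and only if it is the sum of an integrable
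function and a functional of finite energy. We prove this characterization
for generators $L$ of Hunt processes in weak duality, with the sector
condition replaced by closability of the energy. Without any assumption on
the energy, we also compute the infimum of $\|v\|_\infty$ over all
decompositions $\mu=f-L^*v$ with $f\in L^1$. It equals
$\frac12\|d\mu/d\kappa\|_\infty$, where $\kappa(B)$ is the mean number of
visits to $B$ per unit time. For smooth measures of Dirichlet forms the
infimum is zero. For the heat equation the formula determines exactly which
measures have a Droniou--Porretta--Prignet decomposition
$f+\operatorname{div}F+\partial_tg$ with $g$ bounded.
\end{abstract}

\section{Introduction}

\subsection{Known results}

A finite signed measure is called \emph{diffuse}, or smooth, if its variation
charges no set of zero capacity. The strongest decomposition theorems for
such measures that we know of are the following.

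\begin{enumerate}
\item Boccardo, Gallou\"et and Orsina \cite{BGO} proved that a finite measure
on a bounded domain is diffuse if and only if it lies in $L^1+H^{-1}$.
Klimsiak and Rozkosz \cite{KR1} extended this to quasi-regular Dirichlet
forms. There $H^{-1}$ is replaced by $D(\cE)^*$ or, in the transient case, by
the dual $\cF_e^*$ of the extended Dirichlet space.

\item For the Laplacian on a smooth bounded domain, Brezis, Marcus and Ponce
\cite[Theorem 3]{BMP} obtained $\mu=f-\Delta v$ with $\|f\|_1\le\|\mu\|$ and
$v$ arbitrarily small in $C_0\cap H^1_0$.

\item Droniou, Porretta and Prignet \cite{DPP} wrote measures that are diffuse
for parabolic capacity as $f+\operatorname{div}F+\partial_tg$. The converse
was proved in \cite{KR2}. Both directions were extended to time-dependent
Dirichlet forms in \cite{KR3}.

\item Petitta, Ponce and Porretta \cite{PPP} studied whether $g$ can be taken
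bounded. They showed that the measures for which it can are dense among the
diffuse measures. They also showed that $\|h\|_\infty\le2\|g\|_\infty$ when
$\mu=\delta_{t_0}\otimes h$, so that it cannot always be done. They did not
characterize these measures.
\end{enumerate}

In the linear case, all these results concern a form satisfying the sector
condition, possibly with a time derivative added. We remove this structural
assumption, and we solve the problem of bounded decompositions exactly. We do
not treat the nonlinear capacities ($p\ne2$) also considered in
\cite{BGO,DPP,KR2,PPP}.

\subsection{Setting}

Let $E$ be a locally compact separable metric space and $m$ a $\sigma$-finite
Borel measure on it. Write $L^p=L^p(E;m)$, and $(\cdot,\cdot)$ for the inner
product of $L^2$. Functions vanish at the point at infinity $\partial$. Let
$X$ and $\hat X$ be Hunt processes on $E$ whose Borel semigroups are in weak
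duality:
\[
\int g\,P_th\,dm=\int h\,\hat P_tg\,dm,\qquad g,h\ge0 .
\]
We write $\bP_x$, $\bE_x$, $U_\alpha$ and $\sigma_B=\inf\{t>0:X_t\in B\}$ for
the laws, expectations, resolvent and hitting times of $X$. Hats and the
prefix ``co'' refer to $\hat X$. We assume throughout that compact sets have
finite capacity, in the following form.

\begin{itemize}
\item[(R)] For every relatively compact open set $G$ there is $0\le u\in L^1$
with $u\ge1$ a.e.\ on $G$ and $\|u-P_\delta u\|_1=O(\delta)$ as
$\delta\downarrow0$.
\end{itemize}

This setting includes all regular Dirichlet forms, all L\'evy processes, the
heat operator and the kinetic Kolmogorov operator; see
Section~\ref{sec:app}. Quasi-regular forms are reached by the usual transfer.

Let $\cT$ be the space of bounded $m$-integrable Borel functions. For
$v\in L^1+L^\infty$ and a finite signed measure $\nu$, we write $-L^*v=\nu$ if
\begin{equation}\label{weak}
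\nu(U_\alpha h)=\int v\,(h-\alpha U_\alpha h)\,dm,\qquad h\in\cT,\ \alpha>0 .
\end{equation}
This says that $\nu(\phi)=-\int v\,L\phi\,dm$ for the test functions
$\phi=U_\alpha h$, where $L$ is the generator of $X$. By the resolvent
equation it suffices to check one value of $\alpha$. Letting
$\alpha\to\infty$ shows that $v$ determines $\nu$. For $v\in L^1$ we have
\begin{equation}\label{pot}
\nu=\alpha vm-L^*v\quad\Longleftrightarrow\quad \nu U_\alpha=vm ,
\end{equation}
and we then write $v=\hat U_\alpha\nu$.

A set $B$ is called \emph{polar} if $\bP_m(\sigma_B<\infty)=0$. A finite
signed measure is \emph{diffuse} if its variation charges no polar set.
Define
\[
\kappa(B)=\sup_{t>0}\frac1t\,\bE_m\,\#\{s\in(0,t]:X_s\in B\},\qquad
J(\mu)=\inf\{c>0:|\mu|\le c\kappa\},
\]
with $\inf\emptyset=\infty$. We shall see that $\kappa$ is a Borel measure,
in general not $\sigma$-finite. Its null sets are the polar sets.

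\subsection{Results}

\begin{main}\label{A}
Let $\mu$ be a finite signed measure on $E$.
\begin{enumerate}
\item[\rm(i)] In $[0,\infty]$,
\[
\inf\big\{\|v\|_\infty:\ \mu=fm-L^*v,\ f\in L^1,\ v\in L^\infty\big\}
=\tfrac12J(\mu).
\]
The infimum is unchanged if one requires $v\in L^1\cap L^\infty$.

\item[\rm(ii)] $J(\mu)=0$ if and only if $|\mu|$ charges neither polar nor
semipolar sets. In that case, for every $\varepsilon>0$ there is a
decomposition $\mu=fm-L^*v$ such that
\[
\|f\|_1\le\|\mu\|,\qquad \|v\|_1+\|v\|_\infty\le\varepsilon,
\]
$v$ lies in the $L^\infty$-closure of $\hat U_1\cT$, and $f,v\ge0$ if
$\mu\ge0$.
\end{enumerate}
\end{main}

In particular, every diffuse measure has decompositions with arbitrarily
small $\|v\|_\infty$ if and only if diffuse measures charge no semipolar
set. This is a form of Hunt's hypothesis (H).

Let $\hat L$ be the generator of $(\hat P_t)$ on $L^2$, and put
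$q(u)=(u,-\hat Lu)\ge0$ for $u\in D(\hat L)$. If this quadratic form is
closable, we denote its closure by $(q,\cV)$ and put
$\|u\|_\cV^2=q(u)+\|u\|_2^2$. For a Dirichlet form, $q$ is closable and
$\cV=D(\cE)$.

\begin{main}\label{B}
Suppose that $q$ is closable. A finite signed measure $\mu$ is diffuse if and
only if
\[
\mu=fm-L^*v\quad\text{for some }f\in L^1,\ v\in\cV .
\]
For diffuse $\mu$ and any $\varepsilon>0$ one can arrange that
$\|f\|_1\le\|\mu\|$ and $\|v\|_\cV+\|v\|_1\le\varepsilon$.
\end{main}

In the setting of \cite{KR1} we obtain a stronger conclusion with no further
hypothesis.

\begin{maincor}\label{C}
Let $(\cE,D(\cE))$ be any quasi-regular Dirichlet form, not necessarily
symmetric or transient, and let $\mu$ be a finite smooth signed measure. For
every $\varepsilon>0$ there are $f\in L^1$ and $v\in D(\cE)$ with
\[
\int\tilde u\,d\mu=\int fu\,dm+\cE(u,v)\quad\text{for all bounded }u\in D(\cE),
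\]
\[
\|f\|_1\le\|\mu\|,\qquad \|v\|_\infty+\|v\|_1+\cE(v,v)\le\varepsilon .
\]
Here $\tilde u$ is a quasi-continuous version of $u$. If $\mu\ge0$, one can
take $f,v\ge0$.
\end{maincor}

The next result settles the problem in item 4 above for $p=2$.

\begin{maincor}\label{D}
Let $\Omega\subset\R^d$ be a bounded domain and $\mu$ a finite signed measure
on $Q_T=(0,T)\times\Omega$. Consider all decompositions
\begin{equation}\label{dpp}
\mu=f+\operatorname{div}F+\partial_tg\quad\text{in }\mathcal D'(Q_T)
\end{equation}
with $f\in L^1(Q_T)$, $F\in L^2(Q_T)^d$ and $g\in L^2(0,T;H_0^1(\Omega))$.
The infimum of $\|g\|_\infty$ equals $J(\mu)/2$, where $J$ refers to
space-time Brownian motion. Thus $g$ can be taken bounded if and only if
$|\mu|\le c\kappa$ for some $c<\infty$.
\end{maincor}

In this case $\kappa(\{t_0\}\times A)=|A|$, so the bound of \cite{PPP} is
sharp. Time slices are not the only obstruction, however.
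Example~\ref{ex} gives a diffuse measure that charges no time slice and has
no decomposition with bounded $g$.

\paragraph{What is new and what is borrowed.}
The main new assertions are Theorem~\ref{A}(i), especially its upper bound
when $0<J(\mu)<\infty$, and the ``if'' part of Theorem~\ref{B}. The scheme of
splitting a measure into a series and regularizing each term comes from
\cite{BGO,BMP,KR1}. Measures that count visits, and formula \eqref{revuz},
belong to the classical Revuz theory \cite{GS,G2}. Theorem~\ref{A}(ii) is
close to the classical approximation of regular potentials by uniformly
excessive ones \cite[Chapter IV]{BG}. A link between $g$ and predictable
jumps, and a probabilistic approach to the converse implication, appear for
parabolic forms in \cite{KR3}.

\section{The measure $\kappa$ and the lower bound}

\subsection{Standard facts}

We use the elementary theory of Hunt processes \cite{BG}, and the optional
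section theorem and the Doob--Meyer decomposition \cite{DM}. We also use the
following facts, and their duals.

\begin{itemize}
\item[(F1)] (Kuznetsov measure; \cite{Mi,GS}, \cite[\S6]{G}.) There is a
$\sigma$-finite shift-invariant measure $\Q$ on paths $(Y_t)_{t\in\R}$ that
are $E$-valued and c\`adl\`ag on a nonempty open interval and equal
$\partial$ elsewhere. Under $\Q$, $Y$ is Markov with semigroup $(P_t)$ and
marginals $m$. On $\{Y_t\in E\}$, the path $(Y_{t+s})_{s\ge0}$ has law
$\bP_m$ and the path $(Y_{(t-s)-})_{s\ge0}$ has law $\hat\bP_m$.

\item[(F2)] Almost surely, neither a Hunt process nor a local martingale of
its augmented natural filtration jumps at a given predictable time
(quasi-left-continuity of the process and of the filtration;
\cite[IV.4]{BG}). A predictable set with countable sections is, up to
evanescence, a countable union of graphs of predictable times
\cite[Chapter IV and its appendix]{DM}.

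\item[(F3)] Let $\nu\ge0$ be a finite measure. An $\alpha$-excessive measure
dominated by $\nu U_\alpha$ is of the form $\gamma U_\alpha$ with
$\gamma\ge0$ \cite[\S5]{G}. If $\gamma U_\alpha\le\nu U_\alpha$, then
$\|\gamma\|\le\|\nu\|$, since $\one_E$ is an increasing limit of
$\alpha$-potentials. An absolutely continuous $\alpha$-excessive measure has
an $\alpha$-coexcessive density \cite[\S6]{GS}.

\item[(F4)] Let $Z^n\uparrow Z$ be c\`adl\`ag potentials of class (D), with
predictable increasing processes $A^n$ and $A$. Then
$A^n_\infty\to A_\infty$ weakly in $L^1$ \cite[Chapter VII, \S1]{DM}.
\end{itemize}

A nearly Borel function is identified with a Borel function that agrees with
it off a polar set.

\subsection{Counting visits}

For Borel $g\ge0$ we have
\begin{equation}\label{kappa}
\kappa(g)=\Q\sum_{0<s\le1}g(Y_s)
=\lim_{n\to\infty}2^n\,\bE_m\sum_{0<s\le2^{-n}}g(X_s).
\end{equation}
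For the second equality, divide $(0,1]$ into $2^n$ equal intervals, keep
those at whose left endpoint $Y$ is alive, and use monotone convergence.
Stationarity gives
\[
\bE_m\sum_{0<s\le t}g(X_s)\le\Q\sum_{0<s\le t}g(Y_s)=t\,\Q\sum_{0<s\le1}g(Y_s).
\]
The first equality follows for indicators. Hence $\kappa$ is a measure, and
\eqref{kappa} holds for all $g$.

Since $m(B)=\Q\int_0^1\one_B(Y_s)\,ds$, sets of finite $\kappa$-measure are
$m$-null. Therefore $J(\mu+fm)=J(\mu)$ for $f\in L^1$.

Let $\mu$ be diffuse. Choose a Borel set of maximal $|\mu|$-measure among
those on which $\kappa$ is $\sigma$-finite, and apply the Radon--Nikodym
theorem on it. This gives a unique splitting
\begin{equation}\label{split}
\mu=\mu_0+j_\mu\kappa,\qquad J(\mu_0)=0,\quad j_\mu\in L^1(\kappa).
\end{equation}
The map $\mu\mapsto j_\mu$ is a linear contraction into $L^1(\kappa)$, and
$J(\mu)=\|j_\mu\|_{L^\infty(\kappa)}$.

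\begin{lemma}\label{visits}
{\rm(a)} $\hat\kappa=\kappa$. If $\kappa(B)<\infty$, then $\Q$-a.e.\ path is
continuous at every $s\in\R$ at which $Y_{s-}\in B$ or $Y_{s+}\in B$.
Moreover, under $\hat\bP_m$ the set $\{s>0:\hat X_s\in B\}$ is finite in
bounded intervals and is exhausted by predictable times.

{\rm(b)} For $0\le g\in L^1(\kappa)$ and $m$-a.e.\ $x$,
\begin{equation}\label{revuz}
\hat U_\alpha(g\kappa)(x)=\hat\bE_x\sum_{s>0}e^{-\alpha s}g(\hat X_s).
\end{equation}
\end{lemma}

\begin{proof}
(a) Suppose that $\kappa(B)$ or $\hat\kappa(B)$ is finite. A path has only
countably many jumps, so $\Q$-a.e.\ there are only countably many $s$ with
$Y_{s-}\in B$ or $Y_{s+}\in B$. Thus the predictable sets
$\{s>0:X_{s-}\in B\}$ and $\{s>0:\hat X_{s-}\in B\}$ have countable sections
under $\bP_m$ and $\hat\bP_m$, respectively. By (F2), the processes do not
jump on these sets. Applying this to the forward and backward paths of $Y$
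from every rational time proves the continuity assertion.

So $Y$ and its reversal have the same visits to $B$, and
$\kappa(B)=\hat\kappa(B)$. The set $\{s>0:\hat X_s\in B\}$ coincides with the
predictable set above. Its expected cardinality in $(0,t]$ is at most
$t\kappa(B)$.

(b) Let $h\ge0$. The dyadic argument for \eqref{kappa} and the strong Markov
property at the visits to $\{g>0\}$ give the first equality in
\begin{align*}
\int g\,U_\alpha h\,d\kappa
&=\Q\sum_{0<s\le1}g(Y_s)\int_s^\infty e^{-\alpha(t-s)}h(Y_t)\,dt\\
&=\Q\int_0^1h(Y_t)\sum_{s<t}e^{-\alpha(t-s)}g(Y_s)\,dt .
\end{align*}
For the second, split the $t$-integral into the intervals $(k,k+1]$ and shift
time by $k$. By (a) we may replace $g(Y_s)$ by $g(Y_{s-})$. Now use (F1).
\end{proof}

\subsection{Test functions}

Put $\Gamma_t(B)=\Q(Y_s\in B\text{ for some }s\in(0,t])$. We claim that
$\Gamma_t(G)<\infty$ for relatively compact open $G$. Take $u$ from (R), put
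$\delta=t2^{-n}$, and let $\tau$ be the first integer $i\ge1$ with
$Y_{i\delta}\in G$. Telescoping and the Markov property give
\begin{align*}
\Q(\tau\le2^n)&\le\Q[u(Y_{\tau\delta});\tau\le2^n]\\
&=\Q[u(Y_t);\tau\le2^n]+\sum_{i<2^n}\Q[(u-P_\delta u)(Y_{i\delta});\tau\le i]
\le\|u\|_1+2^n\|u-P_\delta u\|_1 .
\end{align*}
Letting $n\to\infty$ proves the claim.

For a compact set $K$, we denote by $G_k$ relatively compact open sets with
$\overline G_{k+1}\subset G_k$ and $\bigcap_kG_k=K$.

\begin{lemma}\label{test}
Let $K$ be compact with $\kappa(K)<\infty$.

{\rm(a)} $\lim_k\Gamma_t(G_k)\le t\kappa(K)$ for every $t>0$.

{\rm(b)} For every finite measure $\lambda\ge0$ there are $0\le h_n\in\cT$
such that the functions $\phi_n=U_nh_n$ satisfy
\[
0\le\phi_n\le1,\qquad \phi_n\to\one_K\text{ in }L^1(\lambda),\qquad
n\|\phi_n\|_1\le\|h_n\|_1\le\kappa(K)+o(1).
\]
\end{lemma}

\begin{proof}
(a) A path that visits every $G_k$ during $(0,t]$ has $Y_{s-}\in K$ or
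$Y_{s+}\in K$ for some $s\in[0,t]$. By Lemma~\ref{visits}, almost every such
path has $Y_s\in K$. Also $\Q(Y_0\in K)=m(K)=0$. Since
$\Gamma_t(G_1)<\infty$, the limit is $\Gamma_t(K)\le t\kappa(K)$.

(b) Put $t=n^{-2}$. By (a), choose $G=G_k$ with $k\ge n$ and
$\Gamma_t(G)\le t(\kappa(K)+1/n)$. The function
$p_n(x)=\bE_xe^{-n\sigma_G}$ is $n$-excessive and equals $1$ on $K$. By right
continuity of paths, $p_n\to0$ off $K$. For $\delta=t/N$ put
$h=\delta^{-1}(p_n-e^{-n\delta}P_\delta p_n)\ge0$. Then
\[
U_nh=\frac1\delta\int_0^\delta e^{-ns}P_sp_n\,ds\ \uparrow\ p_n
\qquad(N\to\infty).
\]
Let $\sigma(s)=\inf\{r>s:Y_r\in G\}$. By stationarity, for $0\le i<N$,
\[
\delta\|h\|_1\le\Q\big[e^{-n\sigma(0)}-e^{-n\sigma(\delta)}\big]
\le e^{nt}\,\Q\big[e^{-n\sigma(i\delta)}-e^{-n\sigma((i+1)\delta)}\big].
\]
Sum over $i$. Since $\sigma(0)=\sigma(t)$ unless $Y$ visits $G$ during
$(0,t]$, we get $t\|h\|_1\le e^{nt}\Gamma_t(G)$. Take $h_n=h$ with $N$ so
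large that $\lambda(p_n-U_nh)\le1/n$. Finally, $nU_n$ is a contraction of
$L^1$.
\end{proof}

\begin{lemma}\label{lower}
If $\mu=fm-L^*v$ with $f\in L^1$ and $v\in L^\infty$, then
$J(\mu)\le2\|v\|_\infty$. In particular $\mu$ is diffuse.
\end{lemma}

\begin{proof}
Let $\nu=\mu-fm$, and let $K$ be compact with $\kappa(K)<\infty$. By
Lemma~\ref{test} with $\lambda=|\nu|$,
\[
|\mu(K)|=|\nu(K)|=\lim_n\Big|\int v\,(h_n-n\phi_n)\,dm\Big|
\le2\|v\|_\infty\kappa(K).
\]
The Hahn decomposition and inner regularity of $|\mu|$ finish the proof.
\end{proof}

\section{Approximation by measures with bounded potentials}

\begin{lemma}\label{approx}
Let $\mu\ge0$ be finite, with $\mu\le c\kappa$ for some $c>0$. For every
$\eta>0$ there are $\alpha\ge1$ and $0\le\mu'\le\mu$ such that
$\mu'U_\alpha\le cm$ and $\|\mu-\mu'\|\le\eta$.
\end{lemma}

\begin{proof}
Apply the minimax theorem to
$(\theta,h)\mapsto\int\theta(1-U_\alpha h)\,d\mu+c\|h\|_1$, which is affine
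in each variable. Here $\theta$ ranges over the weak$^*$ compact set
$\{0\le\theta\le1\}\subset L^\infty(\mu)$, and $0\le h\in\cT$. We obtain
\[
\max\{\|\mu'\|:0\le\mu'\le\mu,\ \mu'U_\alpha\le cm\}
=\inf_{h}\Big(\int(1-U_\alpha h)^+d\mu+c\|h\|_1\Big).
\]
If the lemma fails for some $\eta$, then for each $n$ there is
$0\le h_n\in\cT$ with
\begin{equation}\label{bad}
\mu(U_nh_n\wedge1)>c\|h_n\|_1+\eta .
\end{equation}

We may assume that $\phi_n:=U_nh_n\le1$. Indeed, $p=U_nh_n\wedge1$ is
$n$-excessive. The function $h'=\beta(p-\beta U_{n+\beta}p)\in\cT$ is
nonnegative, and $U_nh'=\beta U_{n+\beta}p\uparrow p$ as $\beta\to\infty$.
Also $\|h'\|_1\le\|h_n\|_1$ by (F3) for $\hat X$. So we can replace $h_n$ by
$h'$ with $\beta$ large.

By \eqref{bad}, $\|h_n\|_1$ converges along a subsequence to some
$\ell<\infty$. By weak compactness in $L^2(\mu)$ and Mazur's lemma, there are
convex combinations $\psi_k$ of the $\phi_n$, with $n\ge k$ in this
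subsequence, that converge $\mu$-a.e. Put $\psi=\liminf_k\psi_k$ everywhere.
Then $\mu(\psi)\ge c\ell+\eta$. We shall show that $\kappa(\psi)\le\ell$,
which contradicts $\mu\le c\kappa$.

Fix $t>0$ and a finite measure $m'\le m$. Let $S_1,\dots,S_r$ be stopping
times with values in $(0,t)\cup\{\infty\}$, strictly increasing as long as
they are finite. Put $S_{r+1}=\infty$ and $R_i=S_{i+1}\wedge t$. Since
$\phi_n\le1$, the strong Markov property gives
\begin{align*}
\bE_{m'}\sum_{i:S_i<t}\phi_n(X_{S_i})
&\le\bE_{m'}\sum_{i:S_i<t}\Big(\int_{S_i}^{R_i}h_n(X_s)\,ds+e^{-n(R_i-S_i)}\Big)\\
&\le t\|h_n\|_1+o(1).
\end{align*}
Taking convex combinations and using Fatou's lemma, we get
$\bE_{m'}\sum_{i:S_i<t}\psi(X_{S_i})\le t\ell$.

It follows that $\bE_{m'}\sum_{s\in H}\psi(X_s)\le t\ell$ whenever the random
set $H\subset(0,t)$ is a countable union of graphs of stopping times. This
class of sets is closed under countable unions, so some $H$ maximizes the
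left side. For that $H$, the optional set
$\{s\in(0,t):\psi(X_s)>0\}\setminus H$ is evanescent by the section theorem.
Thus $\bE_{m'}\sum_{0<s<t}\psi(X_s)\le t\ell$. Let $m'\uparrow m$. Since $t$
is arbitrary, \eqref{kappa} gives $\kappa(\psi)\le\ell$.
\end{proof}

By \eqref{split}, a positive diffuse measure $\mu$ is a countable sum of
positive measures with finite $J$. Iterating Lemma~\ref{approx} and using the
resolvent equation, we can therefore write
\begin{equation}\label{series}
\mu=\sum_n\mu_n,\qquad \mu_n\ge0,\quad \hat U_1\mu_n\in L^\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}(ii)]
Let $J(\mu)=0$. Treating $\mu^+$ and $\mu^-$ separately, we may assume
$\mu\ge0$. Apply Lemma~\ref{approx} with $c=1/k$ and $\eta=2^{-k-1}\|\mu\|$
for each $k\ge1$, and let $\mu_1$ be the infimum of the resulting measures.
Then $\|\mu-\mu_1\|\le\|\mu\|/2$, and $\|\hat U_\alpha\mu_1\|_\infty\to0$ as
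$\alpha\to\infty$. Iteration gives $\mu=\sum_n\mu_n$, where each $\mu_n\ge0$
has the latter property.

Choose $\alpha_n$ so large that $v_n=\hat U_{\alpha_n}\mu_n$ satisfies
$\|v_n\|_1+\|v_n\|_\infty\le\varepsilon2^{-n}$. By \eqref{pot},
$\mu_n=\alpha_nv_nm-L^*v_n$ and $\|\alpha_nv_n\|_1\le\|\mu_n\|$. Take
$v=\sum v_n$ and $f=\sum\alpha_nv_n$. As $\beta\to\infty$,
\[
v_n-\beta\hat U_{\alpha_n+\beta}v_n=\hat U_{\alpha_n+\beta}\mu_n\to0
\quad\text{in }L^\infty .
\]
Hence $v$ lies in the closure of $\hat U_1\cT$.

It remains to characterize the condition $J(\mu)=0$. It means that
$|\mu|(K)=0$ for every compact $K$ with $\kappa(K)<\infty$. The visits to
such a $K$ are $\bP_m$-a.s.\ isolated. By the strong Markov property, the
points of $K$ that are regular for $K$ form a polar set. The remaining points
of $K$ form a semipolar set \cite[II.3.3]{BG}. This proves sufficiency.

Conversely, if $|\mu|$ charges a polar set, then $J(\mu)=\infty$. If it
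charges a semipolar set, then it charges a thin set. Hence it charges a thin
compact set $K$ with $a:=\sup_{x\in K}\bE_xe^{-\sigma_K}<1$. By the strong
Markov property,
\[
\bE_x\#\{s\in(0,t]:X_s\in K\}\le\frac{e^t}{1-a}\,\bP_x(\sigma_K\le t).
\]
Apply this at the first time in $2^{-n}\mathbb Z\cap[0,1)$ at which $Y$ is
alive, and let $n\to\infty$. We get
$\kappa(K)\le e(1-a)^{-1}\Gamma_1(K)<\infty$, so $J(\mu)>0$.
\end{proof}

\section{The sharp upper bound}

We shall construct a function whose one-sided limits along paths are
$\pm j_\mu/2$ at the visits to $\{j_\mu\ne0\}$. Truncating it then reduces its
supremum norm without changing its jumps.

Let $\cP$ be the space of $v\in L^1$ such that $vm=\nu_vU_1$ for a finite
signed measure $\nu_v$. Equivalently, $\nu_v=vm-L^*v$. It is a Banach space
with the norm $\|v\|_\cP=\|\nu_v\|\ge\|v\|_1$. Let $\cS$ be the closed
subspace on which $\nu_v$ is diffuse. For $v\in\cS$ write $j_v=j_{\nu_v}$.
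Put $T_cr=(r\wedge c)\vee(-c)$.

\begin{lemma}\label{trunc}
Let $v\in\cP$ and $c\ge0$. Then $\nu_v^+U_1$ and $\nu_v^-U_1$ have
$1$-coexcessive densities $u_1$ and $u_2$, and $v=u_1-u_2$. Moreover
$T_cv\in\cS$ and $\|T_cv\|_\cP\le\|v\|_\cP$.
\end{lemma}

\begin{proof}
The absolutely continuous parts $\lim_n(\nu_v^\pm U_1)\wedge nm$ are
$1$-excessive. By (F3) they equal $\gamma_\pm U_1$, with
$\|\gamma_\pm\|\le\|\nu_v^\pm\|$. Their difference is $vm$, so
$\nu_v=\gamma_+-\gamma_-$. Minimality of the Jordan decomposition gives
$\gamma_\pm=\nu_v^\pm$. The first assertion now follows from (F3).

We have $v\wedge c=u_1\wedge(u_2+c)-u_2$. The first term is $1$-coexcessive
and at most $u_1$. By (F3), $v\wedge c\in\cP$ and
$\|v\wedge c\|_\cP\le\|v\|_\cP$. Repeating the argument for $-(v\wedge c)$
gives the same for $T_cv$. Finally, $T_cv\in\cS$ by Lemma~\ref{lower}.
\end{proof}

Call a version of $v$ \emph{good} if $t\mapsto v(\hat X_t)$ is finite and
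right-continuous $\hat\bP_m$-a.s. The version $u_1-u_2$ is good, and so are
its truncations. An a.e.\ inequality between good versions holds along paths
at rational times, hence at all times, hence off a polar set. From now on we
use good versions of elements of $\cP$. They are well defined $\kappa$-a.e.

\begin{lemma}\label{jump}
For $v\in\cS$ and $c\ge0$,
\[
j_{T_cv}=T_c(v+j_v)-T_cv\qquad\kappa\text{-a.e.}
\]
\end{lemma}

\begin{proof}
We first show that for every predictable time $\tau>0$,
\begin{equation}\label{left}
\lim_{s\uparrow\tau}v(\hat X_s)=(v+j_v)(\hat X_\tau)
\qquad\hat\bP_m\text{-a.s. on }\{\tau<\infty\}.
\end{equation}
Suppose that $\nu_v=gm$ or $\nu_v=g\kappa$, with $g\ge0$. In these two cases
respectively, the process
\[
e^{-t}v(\hat X_t)+\int_0^te^{-s}g(\hat X_s)\,ds\qquad\text{or}\qquad
e^{-t}v(\hat X_t)+\sum_{0<s\le t}e^{-s}g(\hat X_s)
\]
is a right-continuous $\hat\bP_x$-martingale for a.e.\ $x$. In the second
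case this uses \eqref{revuz}. So \eqref{left} follows from (F2).

If $J(\nu_v)=0$, Theorem~\ref{A}(ii) gives $\nu_v=fm-L^*w$ with $w\in L^1$
and $\|w\|_\infty$ arbitrarily small. Then $v=\hat U_1(f-w)+w$, and
\eqref{left} follows by uniform approximation along paths. By \eqref{split}
and linearity, \eqref{left} holds for all $v\in\cS$.

Apply \eqref{left} to $v$ and to $T_cv$. The two sides of the asserted
identity then agree at $\hat X_\tau$ for every predictable $\tau>0$. They can
differ only on $\{j_v\ne0\}\cup\{j_{T_cv}\ne0\}$, where $\kappa$ is
$\sigma$-finite. By Lemma~\ref{visits}, the visits to this set are exhausted
by predictable times. Hence the set where the two sides differ is polar.
\end{proof}

\begin{lemma}\label{trace}
Let $\kappa(B)<\infty$ and $a,b\in L^1(B;\kappa)$. There is $w\in\cS$ such
that, $\kappa$-a.e., $j_w=a\one_B$ on $E$ and $w=b$ on $B$, and
\[
\|w\|_\cP\le8\big(\|a\|_{L^1(B;\kappa)}+\|b\|_{L^1(B;\kappa)}\big).
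\]
\end{lemma}

\begin{proof}
Let $\cS_B$ consist of those $w\in\cS$ with $j_w=0$ off $B$ and
$w|_B\in L^1(B;\kappa)$. Give it the norm
$\|w\|_\cP+\|w\|_{L^1(B;\kappa)}$. This space is complete. Indeed, let
$\sum w_n$ converge absolutely, and write $w_n=u_{1,n}-u_{2,n}$ as in
Lemma~\ref{trunc}. The sums $\sum_nu_{i,n}$ are integrable and
$1$-coexcessive, hence finite off a polar set. So $\sum w_n$ converges
$\kappa$-a.e.\ to a good version of its sum in $\cS$.

Consider the bounded operator
\[
\Lambda:\cS_B\to L^1(B;\kappa)\oplus_1L^1(B;\kappa),\qquad
\Lambda w=(j_w,w|_B).
\]
We claim that for each compact $K\subset B$, both $(0,\one_K)$ and
$(\one_K,0)$ are limits of sequences $\Lambda w_n$ with
$\|w_n\|_{\cS_B}\le3\kappa(K)+o(1)$.

For $(0,\one_K)$, take $w_n=\hat U_nh_n$ from Lemma~\ref{test}, applied to
$\hat X$ with $\lambda=\kappa|_B$. Then $\nu_{w_n}=(h_n-(n-1)w_n)m$. Thus
$j_{w_n}=0$ and $\|w_n\|_\cP\le2\kappa(K)+o(1)$.

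For $(\one_K,0)$, take $w_n(x)=\hat\bE_xe^{-n\hat\sigma_K}$, which is
$n$-coexcessive and hence good. Put $g_n=\one_K(1-w_n)$. Let
$\tau_1<\tau_2<\cdots$ be the successive visits of $\hat X$ to $K$, with
$\tau_i=\infty$ if there are fewer than $i$. For a.e.\ $x$,
\[
\hat\bE_x\sum_{s>0}e^{-ns}g_n(\hat X_s)
=\sum_i\hat\bE_x\big(e^{-n\tau_i}-e^{-n\tau_{i+1}}\big)=w_n(x).
\]
By \eqref{revuz}, $\nu_{w_n}=g_n\kappa-(n-1)w_nm$. Thus $j_{w_n}=g_n$ and
$\|w_n\|_\cP\le2\kappa(K)$. As $n\to\infty$, $w_n(x)$ decreases to
$\hat\bP_x(\hat\sigma_K=0)$. This limit vanishes off $K$. It also vanishes
$\kappa$-a.e.\ on $K$, because the visits are isolated. Dominated convergence
on $B$ proves the claim.

The unit ball of the target space is the closed absolutely convex hull of the
vectors $(0,\one_K)/\kappa(K)$ and $(\one_K,0)/\kappa(K)$ with $\kappa(K)>0$.
It therefore lies in the closure of the image of the ball of radius $4$.
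Successive approximation, halving the error at each step, gives every vector
$y$ a preimage of norm at most $8\|y\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(i)]
Lemma~\ref{lower} gives the lower bound. Suppose $J(\mu)<\infty$, put
$j=j_\mu$, and fix $\varepsilon>0$. The sets
\[
B_0=\{|j|>\varepsilon\},\qquad
B_k=\{2^{-k}\varepsilon<|j|\le2^{1-k}\varepsilon\}\quad(k\ge1)
\]
have finite $\kappa$-measure. Lemma~\ref{trace} gives $w_k\in\cS$ with
\[
j_{w_k}=j\one_{B_k},\qquad w_k=-j/2\ \text{ on }B_k,\qquad
\|w_k\|_\cP\le12\int_{B_k}|j|\,d\kappa .
\]
Put $c_0=J(\mu)/2$, $c_k=2^{-k}\varepsilon$ for $k\ge1$, and
$v_k=T_{c_k}w_k$. On $B_k$, both $w_k$ and $w_k+j_{w_k}$ lie in $[-c_k,c_k]$.
By Lemma~\ref{jump}, $j_{v_k}=j\one_{B_k}$.

By Lemma~\ref{trunc}, $v'=\sum_kv_k$ converges in $\cS$. It satisfies
$j_{v'}=j$ and $\|v'\|_\infty\le J(\mu)/2+\varepsilon$. Hence
$J(\mu-\nu_{v'})=0$, and Theorem~\ref{A}(ii) gives $\mu-\nu_{v'}=fm-L^*v''$
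with $\|v''\|_1+\|v''\|_\infty\le\varepsilon$. Therefore
\[
\mu=(f+v')m-L^*(v'+v''),\qquad v'+v''\in L^1,\qquad
\|v'+v''\|_\infty\le\tfrac12J(\mu)+2\varepsilon .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{B}}

Throughout this section $q$ is closable. Thus a sequence that is bounded in
$\cV$ and converges in $L^2$ converges weakly in $\cV$ to the same limit.

\begin{lemma}\label{energy}
{\rm(a)} If $w\in\cP$ is bounded, then $w\in\cV$ and
$q(w)\le\|w\|_\infty\|L^*w\|$. Moreover $\beta\hat U_\beta w\to w$ weakly in
$\cV$ as $\beta\to\infty$.

{\rm(b)} If $v\in\cV$, then $T_cv\in\cV$ and $q(T_cv)\le q(v)$.
\end{lemma}

\begin{proof}
For $w\in L^2$ put $w^\beta=\beta\hat U_\beta w$ and
$q^\beta(w)=\beta(w,w-w^\beta)$. Then
\[
q(w^\beta)=\beta(w^\beta,w-w^\beta)\le q^\beta(w).
\]
Hence, if $q^\beta(w)$ stays bounded, then $w\in\cV$, $w^\beta\to w$ weakly
in $\cV$, and $q(w)\le\liminf q^\beta(w)$. In case (a), \eqref{weak} with
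$h=w$ gives
\[
q^\beta(w)=(-L^*w)(\beta U_\beta w)\le\|w\|_\infty\|L^*w\| .
\]

For (b), use the identity
\[
q^\beta(w)=\frac{\beta^2}2\iint(w(x)-w(y))^2\,\hat U_\beta(x,dy)\,m(dx)
+\frac\beta2\int w^2\,(2-\beta U_\beta1-\beta\hat U_\beta1)\,dm .
\]
It shows that $q^\beta(T_cw)\le q^\beta(w)$. For $w\in D(\hat L)$ we have
$q^\beta(w)\to q(w)$, which proves (b) on $D(\hat L)$. The general case
follows by density and lower semicontinuity.
\end{proof}

\subsection{Diffuse measures have a decomposition}

We may assume $\mu\ge0$, and we write it as in \eqref{series}. Fix $n$. For
$\alpha\ge1$, the functions $z_\alpha=\hat U_\alpha\mu_n$ are uniformly
bounded and satisfy
\[
\mu_n=\alpha z_\alpha m-L^*z_\alpha,\qquad\|\alpha z_\alpha\|_1\le\|\mu_n\| .
\]
By Lemma~\ref{energy}(a) they are bounded in $\cV$. They tend to $0$ in $L^1$
and $L^2$, hence weakly in $\cV$. Taking convex combinations by Mazur's
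lemma, we get $\mu_n=f_nm-L^*v_n$ with $\|f_n\|_1\le\|\mu_n\|$ and
$\|v_n\|_\cV+\|v_n\|_1\le\varepsilon2^{-n}$. Now sum over $n$.

\subsection{Measures with a decomposition are diffuse}

Let $\nu=\mu-fm=-L^*v_0$ with $v_0\in\cV$. Put $v=v_0-\hat U_1v_0\in\cV$. By
\eqref{weak}, $\nu U_1=vm$. Thus $v\in\cP\cap\cV$ and $\nu_v=\nu$. We must
show that $\nu$ is diffuse.

Fix a finite measure $m'\le m$ equivalent to $m$, and work under
$\hat\bP_{m'}$. For $w\in\cP$, Lemma~\ref{trunc} shows that
$Z^w_t=e^{-t}w(\hat X_t)$ is a difference of nonnegative c\`adl\`ag
supermartingales. Hence
\[
Z^w=Z_0^w+M^w-A^w,
\]
where $M^w$ is a local martingale and $A^w$ is predictable with integrable
variation on $[0,\infty)$.

\medskip\noindent\emph{Step 1: if $w\in\cP$ is bounded, then
$\hat\bE_{m'}[M^w]_\infty\le q(w)$.}

First let $u=\hat U_1g\in D(\hat L)$ with $g\in L^2$, and consider the
martingale
\[
N^u_t=e^{-t}u(\hat X_t)-u(\hat X_0)+\int_0^te^{-s}g(\hat X_s)\,ds .
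\]
It differs from $u(\hat X_t)-u(\hat X_0)$ by $O(t)$ in $L^2(\hat\bP_m)$.
Also
\[
\hat\bE_m\big(u(\hat X_t)-u(\hat X_0)\big)^2\le2(u,u-\hat P_tu)=2tq(u)+o(t).
\]
By orthogonality of increments, the Markov property and $m\hat P_s\le m$,
\[
\hat\bE_m(N^u_\infty)^2\le\sum_{k\ge0}e^{-2kt}\,\hat\bE_m(N^u_t)^2 .
\]
Letting $t\downarrow0$ gives $\hat\bE_m(N^u_\infty)^2\le q(u)$. Thus
$u\mapsto N^u_\infty$ extends to a bounded linear map
$N:\cV\to L^2(\hat\bP_{m'})$ with $\|Nu\|^2\le q(u)$.

Now let $w\in\cP$ be bounded, and write $w=u_1-u_2$ as in Lemma~\ref{trunc}.
By Lemma~\ref{lower}, $\nu_w$ is diffuse. By \eqref{series}, each $u_i$ is an
$L^1$-convergent sum of bounded $1$-coexcessive functions. Hence $Z^{u_i}$ is
a potential of class (D). In particular $M^w$ is uniformly integrable, and
$M^w_\infty=A^w_\infty-w(\hat X_0)$.

Put $w_\beta=\beta\hat U_{\beta+1}w$. The $1$-coexcessive functions
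$\beta\hat U_{\beta+1}u_i$ increase to $u_i$, so (F4) gives
\[
Nw_\beta=A^{w_\beta}_\infty-w_\beta(\hat X_0)\longrightarrow M^w_\infty
\quad\text{weakly in }L^1(\hat\bP_{m'}).
\]
By Lemma~\ref{energy}(a), also $Nw_\beta\to Nw$ weakly in
$L^2(\hat\bP_{m'})$. Hence $M^w_\infty=Nw$, which proves Step 1.

\medskip\noindent\emph{Step 2: $Z^*:=\sup_t|Z^v_t|$ is integrable.}

By (F2), the martingale parts do not jump at predictable times. So for
$w\in\cP$,
\[
[M^w]_t=[Z^w]_t-\sum_{s\le t}(\Delta A^w_s)^2,
\]
and $\Delta A^w_\tau=-\Delta Z^w_\tau$ at each predictable time $\tau$.

On the event $\Omega_{k,t}=\{\sup_{s\le t}|v(\hat X_s)|\le k\}$, the paths of
$Z^v$ and $Z^{T_kv}$ coincide on $[0,t]$. Hence so do their quadratic
variations. The jumps of $A^v$ and $A^{T_kv}$ are exhausted by one sequence of
predictable times, so these jumps coincide there as well. By Step 1 and
Lemma~\ref{energy}(b),
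\[
\hat\bE_{m'}\big([M^v]_t;\Omega_{k,t}\big)
\le\hat\bE_{m'}[M^{T_kv}]_\infty\le q(T_kv)\le q(v).
\]
Let $k\to\infty$ and then $t\to\infty$. We find that $M^v$ is an
$L^2$-bounded martingale. Doob's inequality proves Step 2.

\medskip\noindent\emph{Step 3: $\nu(K)=0$ for every compact polar set $K$.}

Fix $\alpha>1$. For open $G$, the function
\[
p_G(x)=\bE_x\int_{\sigma_G}^\infty e^{-\alpha t}\one_E(X_t)\,dt
\]
is $\alpha$-excessive. For $g\ge0$ we have Hunt's switching identity
\begin{equation}\label{switch}
\int g\,p_G\,dm
=\hat\bE_m\big[e^{-\alpha\hat\sigma_G}\hat U_\alpha g(\hat X_{\hat\sigma_G})\big].
\end{equation}
Indeed, by (F1) both sides equal
$\int_0^\infty e^{-\alpha t}\,\Q[g(Y_0);\,Y_t\in E,\ Y\text{ visits }G\text{ in }(0,t)]\,dt$.

Write $v=u_1-u_2$ as in Lemma~\ref{trunc}. Then $u_im=\gamma_iU_\alpha$, where
$\gamma_1=\nu^++(\alpha-1)u_1m$ and $\gamma_2=\nu^-+(\alpha-1)u_2m$. In
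\eqref{switch} take $g=\beta\hat U_{\alpha+\beta}\gamma_i$. The left side is
$\gamma_i(\beta U_{\alpha+\beta}p_G)$, which increases to $\gamma_i(p_G)$ as
$\beta\to\infty$. Off a polar set,
$\hat U_\alpha g=\beta\hat U_{\alpha+\beta}u_i$, which increases to $u_i$.
Passing to the limit along integers $\beta$ and subtracting, we obtain
\begin{equation}\label{bal}
\nu(p_G)+(\alpha-1)\int v\,p_G\,dm
=\int\hat\bE_x\big[e^{-\alpha\hat\sigma_G}v(\hat X_{\hat\sigma_G})\big]\,m(dx).
\end{equation}

Take $G=G_k\downarrow K$. By Lemma~\ref{test}(a), $\sigma_{G_k}\to\infty$
$\bP_m$-a.s.\ and $\hat\sigma_{G_k}\to\infty$ $\hat\bP_m$-a.s. The integrand
on the right of \eqref{bal} is dominated by $u_1+u_2\in L^1$. Its absolute
value is also at most $\hat\bE_x[Z^*e^{-(\alpha-1)\hat\sigma_{G_k}}]$, which
tends to $0$ a.e.\ by Step 2. The decreasing limit
$\psi_\alpha=\lim_k\alpha p_{G_k}\le1$ vanishes a.e. So \eqref{bal} yields
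$\nu(\psi_\alpha)=0$.

On $K$ we have $\psi_\alpha=\alpha U_\alpha1$, and everywhere
$\psi_\alpha(x)\le\bE_xe^{-\alpha\sigma_{G_k}}$ for each $k$. Hence
$\psi_\alpha\to\one_K$ pointwise as $\alpha\to\infty$, and $\nu(K)=0$.

\medskip
By the Hahn decomposition and inner regularity, $\nu$ is diffuse. Hence so is
$\mu$. \qed

\section{Applications}\label{sec:app}

\subsection{Dirichlet forms}

\begin{proof}[Proof of Corollary~\ref{C}]
The statement is invariant under quasi-homeomorphisms, so we may assume that
the form is regular (\cite{CMR}, \cite[Chapter VI]{MR}). We use the following
standard facts \cite{MR,O}. The form and its dual have associated Hunt
processes, which are in weak duality. The functions $U_\alpha h$, $h\in\cT$,
are quasi-continuous. Polar sets are the same as exceptional sets. Finally,
$D(\hat L)$ is dense in $D(\cE)$, so $\cV=D(\cE)$ and $q(u)=\cE(u,u)$.

The $1$-equilibrium potential $u$ of a relatively compact open set is the
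potential of a finite measure $\gamma$, that is, $um=\gamma\hat U_1$. Hence
$u\in L^1$ and $\|u-e^{-\delta}P_\delta u\|_1\le\delta\|\gamma\|$. This
proves (R).

We next show that $J(\mu)=0$. Otherwise $|\mu|$ charges a compact set $K$
with $\kappa(K)<\infty$. A positive smooth measure is an increasing limit of
restrictions of finite energy integral (\cite[Lemma 2.1]{KR1}, applied to
$\cE_1$). So $K$ carries a nonzero finite measure $\lambda\ge0$ of finite
energy integral. The functions of Lemma~\ref{test} satisfy
\[
\cE(\phi_n,\phi_n)+n\|\phi_n\|_2^2=(h_n,\phi_n)\le\kappa(K)+o(1).
\]
Thus $\phi_n\to0$ weakly in $D(\cE)$, and
$\lambda(K)=\lim\lambda(\phi_n)=0$. This is a contradiction.

Take $f$ and $v$ from Theorem~\ref{A}(ii). By Lemma~\ref{energy}(a),
$v\in D(\cE)$ and $\cE(v,v)\le2\|\mu\|\,\|v\|_\infty$. So all the required
bounds can be met. By \eqref{weak}, the asserted identity holds for
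$u=U_\alpha h$ with $h\in\cT$. By dominated convergence it holds for
$u=U_\alpha h$ with $h\in L^2$ bounded. For bounded $u\in D(\cE)$, the
functions $\alpha U_\alpha u$ are uniformly bounded and converge to $u$ in
$D(\cE)$. A subsequence converges to $\tilde u$ quasi-everywhere, and the
identity follows.
\end{proof}

Applied to the symmetric part of $\cE$, Corollary~\ref{C} gives both
decompositions of \cite{KR1}, including the one with $\cF_e^*$. If $m$ has
full support and $\hat U_1\cT\subset C_0(E)$, then Theorem~\ref{A}(ii) also
gives $v\in C_0(E)$. This recovers \cite[Theorem 3]{BMP}.

\subsection{The heat equation}

Take $E=\R\times\Omega$ with Lebesgue measure. Let $X$ and $\hat X$ be the
space-time Brownian motions with generators $\partial_t+\Delta$ and
$-\partial_t+\Delta$, killed on leaving $E$. Then
$C_c^\infty(E)\subset U_1\cT$, and (R) holds with $u\in C_c^\infty(E)$. By
Fourier transform in $t$, both $L^2$-generators have domain
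$H^1(\R;L^2(\Omega))\cap L^2(\R;D(\Delta))$, where $\Delta$ is the Dirichlet
Laplacian. Hence $q(u)=\int|\nabla_xu|^2$ and $\cV=L^2(\R;H^1_0(\Omega))$.
Polar subsets of $Q_T$ are the sets of zero parabolic capacity; see
\cite{KR3}. By \eqref{kappa},
\[
\kappa(\{t_0\}\times A)
=\lim_{\delta\downarrow0}\frac1\delta\int_0^\delta\!\!\int_\Omega
e^{s\Delta}\one_A\,dx\,ds=|A| .
\]

\begin{proof}[Proof of Corollary~\ref{D}]
Suppose $J(\mu)<\infty$ and extend $\mu$ by zero to $E$. Theorem~\ref{A} gives
$\mu=f+\partial_tv-\Delta v$ with $v\in L^1$ and
$\|v\|_\infty\le J(\mu)/2+\varepsilon$. By Lemma~\ref{energy}(a), $v\in\cV$.
Take $g=v$ and $F=-\nabla v$ on $Q_T$.

Conversely, suppose that \eqref{dpp} holds with $g$ bounded. Let
$K\subset Q_T$ be compact with $\kappa(K)<\infty$. Choose
$\chi\in C_c^\infty(Q_T)$ with $\one_K\le\chi\le1$, and take $\phi_n$ from
Lemma~\ref{test} with $\lambda=|\mu-fm|$. These functions solve
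\[
-\partial_t\phi_n-\Delta\phi_n+n\phi_n=h_n .
\]
They are continuous and belong to $H^1(E)$. Moreover
$\|\nabla\phi_n\|_2^2+n\|\phi_n\|_2^2\le\|h_n\|_1$. So $\phi_n\to0$ in $L^2$
and $\nabla\phi_n\to0$ weakly in $L^2$. By mollification, $\chi\phi_n$ is an
admissible test function in \eqref{dpp}. We get
\begin{align*}
\mu(K)&=-\int g\chi\,\partial_t\phi_n+o(1)\\
&=\int g\chi\,(h_n-n\phi_n)-\int\nabla(g\chi)\cdot\nabla\phi_n+o(1).
\end{align*}
The last integral tends to $0$. Thus $|\mu(K)|\le2\|g\|_\infty\kappa(K)$,
and $J(\mu)\le2\|g\|_\infty$.
\end{proof}

\begin{example}\label{ex}
Let $d=1$ and $\Omega\supset[0,1]$. We construct a compact set $K\subset Q_T$
that meets each time slice in at most one point and satisfies
$0<\kappa(K)<\infty$.

Start with $K_0=\{T/2\}\times[0,1]$. Inductively, $K_n$ is a union of $2^n$
closed segments of length at most $2^{-n}$, lying in distinct time slices.
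Its length measure $\lambda_n$ has mass greater than $1/2$, and the
whole-space heat potential of $\lambda_n$ has supremum less than $2$.

Surround the segments by closed rectangles of diameter at most $2^{1-n}$ with
disjoint time projections. Since $\kappa(K_n)\le1$, Lemma~\ref{test}(a) lets
us choose them so that their union $N_n$ satisfies
$\Gamma_{2^{-n}}(N_n)\le2^{1-n}$ and $N_n\subset N_{n-1}$, where
$N_{-1}=Q_T$.

To obtain $K_{n+1}$, delete a short open middle part of each segment. Then
translate each right half slightly in time, within the interior of $N_n$.
Deletion decreases the potential. The remaining pieces are disjoint compact
sets, and the potential of each is uniformly continuous outside any
neighbourhood of that piece. Hence small enough translations keep the
supremum below $2$.

The set $K=\bigcap_nN_n$ meets each time slice in at most one point. Counting
the dyadic time intervals in which $K$ is visited gives, by Fatou's lemma,
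\[
\kappa(K)\le\liminf_n2^n\Gamma_{2^{-n}}(K)\le2 .
\]
A weak limit point $\lambda$ of $(\lambda_n)$ is nonzero, is carried by $K$,
and satisfies $\lambda U_1\le2m$. By Lemma~\ref{lower} it is diffuse, so
$\kappa(K)>0$.

The measure $\kappa|_K$ has no atoms, so there is
$0\le j\in L^1(K;\kappa)\setminus L^\infty(K;\kappa)$. The finite measure
$j\kappa|_K$ is diffuse and charges no time slice. By Corollary~\ref{D}, it
has no decomposition \eqref{dpp} with bounded $g$.
\end{example}

\subsection{Other non-sectorial operators}

\paragraph{L\'evy processes.}
Let $X$ be any L\'evy process on $\R^d$, with
$\bE_0e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, and let $m$ be Lebesgue measure.
The dual is the L\'evy process with exponent $\overline\psi$, and (R) holds
with $u\in C_c^\infty$. Write $\mathsf F\mu(\xi)=\int e^{i\xi\cdot x}\mu(dx)$.
By Plancherel's theorem, $q$ is closable and
\[
\cV=\Big\{v\in L^2:\int\operatorname{Re}\psi\,|\mathsf Fv|^2\,d\xi<\infty\Big\}.
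\]
Since $\mathsf F(\nu U_1)=\mathsf F\nu/(1+\psi)$, Theorem~\ref{B} and
\eqref{pot} give the following criterion, with no restriction on $\psi$. A
finite signed measure $\mu$ is diffuse if and only if there is $f\in L^1$
with
\[
\int_{\R^d}\operatorname{Re}\Big(\frac1{1+\psi}\Big)\,
|\mathsf F\mu-\mathsf Ff|^2\,d\xi<\infty .
\]

\paragraph{The Kolmogorov operator.}
Let $L=\Delta_y+y\cdot\nabla_x$ on $\R^{2d}$ with Lebesgue measure. The dual
generator is $\Delta_y-y\cdot\nabla_x$, and (R) holds with
$u\in C_c^\infty$. The Schwartz space is invariant under both semigroups, so
it is a core. Hence $q(u)=\int|\nabla_yu|^2$ is closable, and
$\cV=\{v\in L^2:\nabla_yv\in L^2\}$. By Theorem~\ref{B}, the diffuse measures
are exactly the finite measures of the form $f+y\cdot\nabla_xv-\Delta_yv$, in
the sense of \eqref{weak}, with $f\in L^1$ and $v\in\cV$.

\end{document}
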